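\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of Deceleration by Cherenkov Radiation in a Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Fr\"ohlich and Gang proved that a supersonic particle, weakly coupled to a three-dimensional Bose gas in the Bogolubov limit, slows down to the speed of sound, and that the gas converges to a traveling wave. We give a short, self-contained proof of their theorem, including the bound on the remainder in the effective friction law, under somewhat weaker hypotheses. The force on the particle is compared directly with the force on a particle in uniform motion. The comparison rests on one pointwise estimate for free sound waves, which follows from van der Corput's lemma and integration by parts.

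\tableofcontents

\section{Physical Background and the Model}\label{sec:model}

A particle that crosses a Bose--Einstein condensate faster than sound radiates sound waves and loses speed. For a heavy particle in a dense gas, the mean-field and Bogolubov limits lead to the following Hamiltonian system for the position $X_t\in\R^3$ and momentum $P_t\in\R^3$ of the particle and the deviation $\beta_t:\R^3\to\mathbb{C}$ of the condensate from its ground state (see \cite{FGS1,FG}):
\begin{align}
\dot X_t&=\frac{P_t}{M},\qquad
\dot P_t=\sqrt{\rho_0}\int \nabla_xW^{X_t}(x)\,\re\beta_t(x)\,dx,\label{eq:particle}\\
i\dot\beta_t&=-\frac{1}{2m}\Delta\beta_t+\lambda\re\beta_t+\sqrt{\rho_0}\,W^{X_t}.\label{eq:field}
\end{align}
Here $W^X(x)=W(X-x)$ is the interaction potential, $M$ and $m$ are the masses of the particle and of a gas atom, and $\lambda>0$ measures the repulsion in the gas. The parameter $\rho_0>0$ is proportional to the density and will be small. Sound travels at the speed $v_*=\sqrt{\lambda/2m}$.

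Friction in the ideal gas, $\lambda=0$, was analyzed in \cite{FGS2}, and subsonic motion for $\lambda>0$ in \cite{EFGSS,FG2}. The supersonic case is the subject of the paper \cite{FG} by Fr\"ohlich and Gang. For $W=(-\Delta)^nV$ with $n\ge\frac34$, they show that the speed tends to $v_*$ and that $\dot P_t$ equals an explicit friction force up to a small relative error. Their proof, written out for $n=\frac34$, subtracts from $\beta_t$ the field of a uniformly moving particle. This produces a memory term containing the square of a resolvent evaluated on the continuous spectrum. To keep its singularity away from the stationary points of the phase, they control the direction of motion and the monotonicity of the speed. They then use a division of momentum space into four regions in one regime, and a contour deformation in another. L\'eger \cite{L} later proved convergence of the velocity and of the field for arbitrary initial velocities, without analyticity assumptions, but in five dimensions.

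Our proof uses no resolvent. We write the force as an integral over the past trajectory, replace that trajectory by its tangent line, and estimate the error in absolute value. This works because the particle slows down so gradually that its average excess speed over any interval $[s,t]$ is at most a constant times its excess speed at time $t$. At late times, therefore, only long waves keep pace with it, and these couple weakly to the particle. The direction of motion plays no role, and all $n\ge\frac12$ are treated at once.

Several ingredients are borrowed. The continuity argument of Section \ref{sec:boot}, with its initial time interval of length $\rho_0^{-1/10}$, is a streamlined form of the one in \cite{FG}. Expanding the trajectory inside a retarded self-force is a standard device in the theory of radiation reaction; see \cite[Section 5.2]{Sp} and \cite{KS}. The uniform decay estimate \eqref{eq:unif} follows from the bounds of Gustafson, Nakanishi and Tsai \cite[Theorem 2.2]{GNT}; we reprove it along with its refinement \eqref{eq:cone}. L\'eger \cite{L} also gains decay from the vanishing of $\hat W$ at the origin, by showing that a stationary point is close to the origin. The drag on a uniformly moving impurity is well known in physics \cite{KM,AP}.

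Section \ref{sec:main} states the theorem, two lemmas and the key proposition. The motion of the particle is treated in Section \ref{sec:one} and the gas in Section \ref{sec:two}. The lemmas are proved in Sections \ref{sec:friction} and \ref{sec:decay}.

\medskip
\textit{Notations}: We put $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$ and $k=r\theta$, with $r=|k|$ and $\theta\in S^2$. Radial functions of $k$ are regarded as functions of $r$. For $t\ge0$ we write $\jb t=1+t$. The symbol $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on the fixed data $n,V,M,m,\lambda,B$ of Theorem \ref{thm}, but never on $\rho_0$ or on time.

\section{The Main Theorem and an Outline of its Proof}\label{sec:main}

Throughout, we assume that
\begin{equation}\label{eq:W}
W=(-\Delta)^nV,\qquad n\ge\tfrac12,
\end{equation}
where $V$ is a real, radial Schwartz function with $\hat V(0)\neq0$.

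\begin{theorem}\label{thm}
Fix $W$ as in \eqref{eq:W}, constants $M,m,\lambda>0$, and $B\ge10$. Let $\rho_0>0$ be sufficiently small, write $v_t=|P_t|/M$, and assume that
\begin{itemize}
\item[(A)] $\|\beta_0\|_{1}\le B\sqrt{\rho_0}$ and $\hat\beta_0\in L^1(\R^3)$;
\item[(B)] $(1+B^{-1})\,v_*\le v_0\le Bv_*$.
\end{itemize}
Then the solution of \eqref{eq:particle}, \eqref{eq:field} has the following properties.
\begin{itemize}
\item[(1)] The momentum converges to a vector $P_\infty$ with $|P_\infty|=Mv_*$, and
\[
v_t-v_*\asymp(1+\rho_0t)^{-\frac1{2n+1}} .
\]
It satisfies
\begin{equation}\label{eq:law}
\dot P_t=-\rho_0\,\Lambda(v_t)\,(v_t-v_*)^{2n+2}\frac{P_t}{|P_t|}+R(t).
\end{equation}
The function $\Lambda$ does not depend on $\rho_0$ and vanishes on $[0,v_*]$. It is bounded below by a constant $C_0>0$ on the interval $(v_*,(B+1)v_*]$, which contains every $v_t$. For all $t\ge0$,
\begin{equation}\label{eq:ratio}
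\frac{|R(t)|}{\rho_0\,\Lambda(v_t)\,(v_t-v_*)^{2n+2}}\lesssim\rho_0^{\frac14}+\jb t^{-\frac32}.
\end{equation}
In particular, this ratio is at most $\rho_0^{1/10}$ for $t\ge\rho_0^{-1/10}$.
\item[(2)] There is a function $\beta_\infty\in L^2(\R^3)$ such that
\[
\|\beta_t-\beta_\infty(\cdot-X_t)\|_\infty\to0\qquad\text{as }t\to\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{FG}. There $n\ge\frac34$, condition (B) holds with $B=10$, and $\|e^{\epsilon_0|x|}\beta_0\|_{H^3}\le\sqrt{\rho_0}$ for some $\epsilon_0>0$. The last condition implies (A) with $B=\max\{10,\|e^{-\epsilon_0|x|}\|_2\}$. Indeed, the $L^1$ bound is the Cauchy--Schwarz inequality, and $\beta_0$ is the product of $e^{-\epsilon_0|x|}$ and an $H^3$ function, both of which have integrable Fourier transforms. In \cite{FG}, $V$ is smooth and decays exponentially; this is understood to include decay of the derivatives, since the rapid decay of $\hat V$ is used there. We need neither an exponential rate nor the Fermi-Golden-Rule condition of \cite{FG} on the zeros of $\hat V$.
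\end{remark}

The last sentence of Statement (1) follows from \eqref{eq:ratio}, whose right side is $O(\rho_0^{3/20})$ for $t\ge\rho_0^{-1/10}$. The other assertions do not depend on the choice of units. We measure length in units of $\ell=(2m\lambda)^{-1/2}$, time in units of $\lambda^{-1}$, $\beta$ in units of $b=(M\lambda/\ell)^{1/2}$, and $W$ in units of $\lambda b$. This changes $V$ and the constant in (A), but not $n$ or $\rho_0$. We may thus assume that
\[
2m=M=\lambda=v_*=1,\qquad \rho_0\le1 .
\]

We first eliminate the field. For $\xi=\re\beta$ and $\eta=\im\beta$, Eq.~\eqref{eq:field} reads
\[
\partial_t\hat\xi=r^2\hat\eta,\qquad
\partial_t\hat\eta=-(1+r^2)\hat\xi-\sqrt{\rho_0}\,\hat W e^{-ik\cdot X_t}.
\]
This is a driven oscillator of frequency $\omega(r)=r\sqrt{1+r^2}$. Its solution is
\begin{equation}\label{eq:duhamel}
\beta_t(x)=\beta^{\rm f}_t(x)-\sqrt{\rho_0}\int_0^tK(\tau,x-X_{t-\tau})\,d\tau,
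\end{equation}
where the free field $\beta^{\rm f}$ and the kernel $K$ are given by
\begin{align}
\hat\beta^{\rm f}_t&=\Big(\cos t\omega-i\frac{\omega}{r^2}\sin t\omega\Big)\hat\xi_0+\Big(\frac{r^2}{\omega}\sin t\omega+i\cos t\omega\Big)\hat\eta_0,\label{eq:free}\\
\hat K(\tau,k)&=\Big(\frac{r^2}{\omega}\sin\tau\omega+i\cos\tau\omega\Big)\hat W.\label{eq:K}
\end{align}
The force in \eqref{eq:particle} equals $-\sqrt{\rho_0}\,\nabla(W*\re\beta_t)(X_t)$. Since $W*\re\beta^{\rm f}_t=\im(K(t)*\beta_0)$, we obtain
\begin{equation}\label{eq:memory}
\dot P_t=-\sqrt{\rho_0}\,\im\big(\nabla K(t)*\beta_0\big)(X_t)+\rho_0\int_0^t\nabla G(\tau,X_t-X_{t-\tau})\,d\tau,
\end{equation}
where $G(\tau)=W*\re K(\tau)$, that is,
\[
\hat G(\tau,k)=\frac{r^2\hat W^2}{\omega}\sin\tau\omega .
\]
The functions $\nabla K$ and $\nabla G$ are continuous, bounded, and Lipschitz in $x$ uniformly in time. Picard iteration therefore gives a unique global solution $X\in C^2$ of \eqref{eq:memory}, and \eqref{eq:duhamel} then gives $\beta$.

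The first lemma computes the force on a particle in uniform motion, and the rate at which this force builds up. Define $\Lambda(p)=0$ for $p\le1$, and
\begin{equation}\label{eq:Lambda}
\Lambda(p)=\frac{(p+1)^{2n+2}}{4\pi p^2}\int_0^1y^{4n+3}\,\hat V\big(y\sqrt{p^2-1}\big)^2dy\qquad\text{for }p>1.
\end{equation}
Because $\hat V(0)\ne0$, the right side of \eqref{eq:Lambda} is continuous and positive on $[1,\infty)$. Hence $\Lambda\asymp1$ on $(1,B+1]$. We put $F(p)=\Lambda(p)|p-1|^{2n+2}$.

\begin{lemma}\label{lem:friction}
For all $P\neq0$,
\begin{equation}\label{eq:friction}
\int_0^\infty\nabla G(\tau,\tau P)\,d\tau=-F(|P|)\frac{P}{|P|}.
\end{equation}
Moreover, uniformly in $P\in\R^3$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\Big|\int_t^\infty\nabla G(\tau,\tau P)\,d\tau\Big|\lesssim\jb t^{-\frac32}.
\end{equation}
\end{lemma}

These integrals converge absolutely by the second lemma, which concerns free waves. We call $a(r)$ an \emph{amplitude of order $\mu$} if $a(r)=r^\mu h(r)$ for $r>0$, with $h$ a real Schwartz function on $\R$. For such $a$, let
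\[
U_a(\tau,x)=\frac1{(2\pi)^3}\int_{\R^3}e^{i(k\cdot x+\tau\omega(|k|))}a(|k|)\,dk .
\]
The Fourier transforms of $\re U_a$ and $\im U_a$ are $a\cos\tau\omega$ and $a\sin\tau\omega$.

\begin{lemma}\label{lem:decay}
Let $a$ be an amplitude of order $\mu\ge0$, let $j\ge0$ be an integer, and put $\nu=\mu+j+\frac12$. With constants depending only on $a$ and $j$, the following bounds hold for all $\tau\ge0$ and $q\ge0$:
\begin{align}
|\nabla^jU_a(\tau,x)|&\lesssim\jb\tau^{-\frac32}&&\text{for all }x,\label{eq:unif}\\
|\nabla^jU_a(\tau,x)|&\lesssim\jb\tau^{-\frac32}\big(q^{\frac\nu2}+\jb\tau^{-\frac\nu3}\big)&&\text{for }|x|\le(1+q)\tau.\label{eq:cone}
\end{align}
\end{lemma}

We have $G=\im U_a$ with $a$ of order $4n+1$, while $K$ is built from amplitudes of orders $2n+1$ and $2n$. Thus \eqref{eq:unif} applies to $G$, $K$ and their spatial derivatives. By hypothesis (A), the first term in \eqref{eq:memory} is $O(\rho_0\jb t^{-3/2})$, and
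\begin{equation}\label{eq:crude}
|\dot P_t|\lesssim\rho_0\qquad\text{for all }t\ge0 .
\end{equation}

In view of \eqref{eq:friction}, the remainder in \eqref{eq:law} is the continuous function
\begin{equation}\label{eq:R}
R(t)=\dot P_t-\rho_0\int_0^\infty\nabla G(\tau,\tau P_t)\,d\tau .
\end{equation}
If $R$ were zero, $|P_t|-1$ would be comparable to
\[
w_t=(1+\rho_0t)^{-\alpha},\qquad\alpha=\frac1{2n+1}\le\frac12 .
\]
The key proposition says that upper bounds of this size already force $R$ to be small.

\begin{proposition}\label{prop}
Let $A\ge1$ and $t\ge0$. Suppose that
\begin{equation}\label{eq:apriori}
|P_s|\le1+Aw_s\quad\text{and}\quad|\dot P_s|\le A\rho_0w_s^{2n+2}\qquad\text{for }0\le s\le t.
\end{equation}
Then, with a constant depending on $A$,
\[
|R(t)|\lesssim\rho_0w_t^{2n+2}\big(\rho_0^{\frac14}+\jb t^{-\frac32}\big).
\]
\end{proposition}

\begin{remark}
The scales in the proof have a simple meaning. The group velocity is $\omega'(r)\approx1+\frac32r^2$ for small $r$. Waves that keep pace with a particle of speed $1+w$ thus have $r\sim w^{1/2}$, and they dephase in a time of order $w^{-3/2}$. The excess speed changes only on the much longer scale $\rho_0^{-1}w^{-2n-1}$. We shall cut the memory integral at an intermediate time. Before that time the trajectory is nearly straight, and after it the kernel is small.
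\end{remark}

\section{Proof of Proposition \ref{prop} and of Statement (1)}\label{sec:one}

Write $w=w_t$ and $Y_\tau=X_t-X_{t-\tau}$. By \eqref{eq:memory}, \eqref{eq:R} and \eqref{eq:tail},
\begin{equation}\label{eq:RE}
|R(t)|\lesssim\rho_0\jb t^{-\frac32}+\rho_0\int_0^tE(\tau)\,d\tau,
\end{equation}
where
\[
E(\tau)=|\nabla G(\tau,Y_\tau)-\nabla G(\tau,\tau P_t)|.
\]

We begin with the two points $Y_\tau$ and $\tau P_t$. For $0<\sigma\le\tau\le t$ we have
\[
w_{t-\tau+\sigma}\le(\tau/\sigma)^\alpha\,w,
\]
because $(c+\rho_0\tau)/(c+\rho_0\sigma)\le\tau/\sigma$ for $c=1+\rho_0(t-\tau)$. Also,
\[
\int_0^\tau(\tau/\sigma)^\alpha d\sigma\le2\tau,\qquad(2n+2)\alpha=1+\alpha .
\]
Hence \eqref{eq:apriori} gives
\begin{align}
|Y_\tau|&=\Big|\int_0^\tau P_{t-\tau+\sigma}\,d\sigma\Big|\le(1+2Aw)\,\tau,\label{eq:Y1}\\
|\tau P_t-Y_\tau|&=\Big|\int_0^\tau\sigma\,\dot P_{t-\tau+\sigma}\,d\sigma\Big|\le2A\rho_0w^{2n+2}\tau^2.\label{eq:Y2}
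\end{align}
The segment from $Y_\tau$ to $\tau P_t$ therefore lies in the ball $|x|\le(1+2Aw)\tau$, where \eqref{eq:cone} applies to $G$ with $q=2Aw$. We cut the integral in \eqref{eq:RE} at
\[
\tau_*=\rho_0^{-\frac12}w^{-\frac32}\ge1 .
\]

For $\tau\le\tau_*$ we use the mean value theorem, \eqref{eq:Y2}, and \eqref{eq:cone} with $j=2$. Here $\nu=4n+\frac72\ge\frac{11}2$, so
\[
E(\tau)\lesssim\rho_0w^{2n+2}\jb\tau^{\frac12}\big(w^{\frac{11}4}+\jb\tau^{-\frac{11}6}\big).
\]
Since $\tau_*^{3/2}w^{11/4}=\rho_0^{-3/4}w^{1/2}\le\rho_0^{-3/4}$, these times contribute to $\int_0^tE\,d\tau$ at most a constant times
\[
\rho_0w^{2n+2}\big(\rho_0^{-\frac34}+1\big)\le2\rho_0^{\frac14}w^{2n+2}.
\]

For $\tau\ge\tau_*$ we bound the two terms of $E$ separately, using \eqref{eq:cone} with $j=1$ and $\nu=4n+\frac52$. As $\tau^{-1/3}\le w^{1/2}$, we get $E(\tau)\lesssim\tau^{-3/2}w^{2n+5/4}$. These times contribute at most a constant times
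\[
\tau_*^{-\frac12}w^{2n+\frac54}=\rho_0^{\frac14}w^{2n+2}.
\]

It remains to compare the first term in \eqref{eq:RE} with $\rho_0w^{2n+2}$. Since $1+\alpha\le\frac32$,
\[
\frac{\jb t^{-\frac32}}{w^{2n+2}}\le\Big(\frac{1+\rho_0t}{1+t}\Big)^{\frac32}\le\big(\rho_0+\jb t^{-1}\big)^{\frac32}\lesssim\rho_0^{\frac14}+\jb t^{-\frac32}.
\]
This proves Proposition \ref{prop}.\qed

\subsection{Proof of Statement (1) of Theorem \ref{thm}}\label{sec:boot}

Put $q_t=|P_t|-1$ and $t_0=\rho_0^{-1/10}$. By \eqref{eq:crude}, $|P_t-P_0|\lesssim\rho_0^{9/10}$ on $[0,t_0]$. For small $\rho_0$, hypothesis (B) then gives $\frac1{2B}\le q_t\le B$ on this interval. Since $w_t\asymp1$ there, the bounds
\begin{equation}\label{eq:bounds}
q_t\le B,\qquad q_t\asymp w_t,\qquad|\dot P_t|\lesssim\rho_0w_t^{2n+2}
\end{equation}
hold on $[0,t_0]$.

Let $T\in[t_0,\infty]$ be the largest time such that
\begin{equation}\label{eq:boot}
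q_t>0\quad\text{and}\quad|R(t)|\le\tfrac12\rho_0F(|P_t|)\qquad\text{for all }t\in[t_0,T).
\end{equation}
The condition is empty for $T=t_0$, so $T$ is well defined. On $[t_0,T)$, Eqs.~\eqref{eq:friction} and \eqref{eq:R} give
\[
\tfrac12\rho_0F(|P_t|)\le-\dot q_t\le|\dot P_t|\le\tfrac32\rho_0F(|P_t|).
\]
Thus $q_t$ decreases and stays in $(0,B]$, so that $F(|P_t|)\asymp q_t^{2n+2}$. It follows that $\frac{d}{dt}q_t^{-(2n+1)}\asymp\rho_0$, and hence
\[
q_t^{-(2n+1)}\asymp1+\rho_0(t-t_0)\asymp1+\rho_0t .
\]
By continuity, \eqref{eq:bounds} holds for every finite $t\le T$, with constants independent of $T$ and $\rho_0$. Proposition \ref{prop} now yields, for the same $t$,
\begin{equation}\label{eq:improved}
|R(t)|\lesssim\rho_0F(|P_t|)\big(\rho_0^{\frac14}+\jb t^{-\frac32}\big).
\end{equation}

Suppose that $T<\infty$. Then $q_T>0$ by \eqref{eq:bounds}. As $T\ge t_0$, the last factor in \eqref{eq:improved} is $O(\rho_0^{3/20})$ at $t=T$. For small $\rho_0$ this gives $|R(T)|\le\frac14\rho_0F(|P_T|)$. By continuity, \eqref{eq:boot} extends beyond $T$, a contradiction.

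Therefore \eqref{eq:bounds} and \eqref{eq:improved} hold for all $t\ge0$, and the latter is \eqref{eq:ratio}. Finally, $w_t^{2n+2}=(1+\rho_0t)^{-1-\alpha}$ is integrable, so $P_t$ has a limit $P_\infty$. Since $q_t\to0$, we have $|P_\infty|=1$.\qed

\section{The Gas at Large Times -- Proof of Statement (2)}\label{sec:two}

The limiting profile is the field of a particle that has always moved with velocity $P_\infty$:
\begin{equation}\label{eq:profile}
\beta_\infty(y)=-\sqrt{\rho_0}\int_0^\infty K(\tau,y+\tau P_\infty)\,d\tau .
\end{equation}
By \eqref{eq:unif}, this integral converges uniformly in $y$. Comparing it with \eqref{eq:duhamel}, and applying \eqref{eq:unif} to $K$ and $\nabla K$, we find
\begin{align*}
\|\beta_t(X_t+\cdot)-\beta_\infty\|_\infty\lesssim{}&\|\beta_t^{\rm f}\|_\infty+\jb t^{-\frac12}\\
&+\int_0^t\jb\tau^{-\frac32}\min\{1,|X_t-X_{t-\tau}-\tau P_\infty|\}\,d\tau .
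\end{align*}
For fixed $\tau$, Statement (1) gives $X_t-X_{t-\tau}\to\tau P_\infty$. The integral thus tends to $0$ by dominated convergence.

Next we show that $\|\beta_t^{\rm f}\|_\infty\to0$. By \eqref{eq:free}, $\hat\beta_t^{\rm f}=e^{it\omega}g_++e^{-it\omega}g_-$, with
\[
|g_\pm|\lesssim(1+r^{-1})(|\hat\xi_0|+|\hat\eta_0|).
\]
Hypothesis (A) gives $\hat\xi_0,\hat\eta_0\in L^1\cap L^\infty$, so $g_\pm\in L^1$. By density in $L^1$, it is enough to treat $g_\pm\in C_c^\infty(\R^3\setminus\{0\})$. Choose a real $a\in C_c^\infty(0,\infty)$ with $a(|k|)=1$ on their supports. The inverse Fourier transform of $e^{\pm it\omega}g_\pm$ is then the convolution of $U_a(t)$, or of its complex conjugate, with a fixed Schwartz function. It tends to $0$ uniformly by \eqref{eq:unif}.

It remains to check that $\beta_\infty\in L^2$. Truncate the integral in \eqref{eq:profile} at $\tau=T$. By \eqref{eq:K} and $r^2\le\omega$, the Fourier transform of the truncated integral satisfies
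\[
\Big|\int_0^T\hat K(\tau,k)e^{i\tau k\cdot P_\infty}d\tau\Big|\le\sum_\pm\frac{2|\hat W|}{\omega\pm k\cdot P_\infty}.
\]
Since $|P_\infty|=1$ and $\omega^2-r^2=r^4$, integration over the angles gives
\[
\int_{\R^3}\frac{\hat W^2\,dk}{(\omega\pm k\cdot P_\infty)^2}=4\pi\int_0^\infty\frac{r^2\hat W^2}{\omega^2-r^2}\,dr=4\pi\int_0^\infty r^{4n-2}\hat V^2\,dr<\infty .
\]
The truncated integrals are therefore bounded in $L^2$, and Fatou's lemma shows that $\beta_\infty\in L^2$.\qed

\section{Proof of Lemma \ref{lem:friction}}\label{sec:friction}

Put $\phi=\omega(r)-r\,\theta\cdot P$. Terms odd in $k$ do not contribute to the Fourier integral for $\nabla G$, so
\[
\nabla G(\tau,\tau P)=-\frac1{(2\pi)^3}\int_{S^2}\theta\int_0^\infty\frac{r^5\hat W^2}{\omega}\cos(\tau\phi)\,dr\,d\theta .
\]
The combination $r\partial_r\phi-\phi=r\omega'-\omega=r^4/\omega$ does not depend on $P$. In terms of the usual scaling vector field, this says that
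\[
\frac{r^4}{\omega}\cos(\tau\phi)=\frac1\tau\big(r\partial_r-\tau\partial_\tau\big)\sin(\tau\phi).
\]
We insert this identity and integrate by parts in $r$. For $\tau>0$ the result is
\begin{equation}\label{eq:S}
\nabla G(\tau,\tau P)=S_1'(\tau)+\frac{S_2(\tau)}{\tau},
\end{equation}
where
\[
S_l(\tau)=\frac1{(2\pi)^3}\int_{S^2}\theta\int_0^\infty b_l(r)\sin(\tau\phi)\,dr\,d\theta,\qquad b_1=r\hat W^2,\quad b_2=(r^2\hat W^2)'.
\]
Each $a_l=r^{-3}b_l$ is an amplitude of order $4n-2\ge0$, and
\[
S_l(\tau)=-\re\,(\nabla U_{a_l})(\tau,-\tau P).
\]
Hence $|S_l(\tau)|\lesssim\jb\tau^{-3/2}$ by \eqref{eq:unif}, uniformly in $P$. Integrating \eqref{eq:S} over $[t,\infty)$ proves \eqref{eq:tail} for $t\ge1$. For $t\le1$, it follows directly from \eqref{eq:unif}.

Now integrate \eqref{eq:S} over $(0,\infty)$. The first term contributes nothing, as $S_1(0)=S_1(\infty)=0$. For the second, recall that $\int_0^T\tau^{-1}\sin(\tau\phi)\,d\tau$ is bounded uniformly in $T$ and $\phi$, and tends to $\frac\pi2\operatorname{sgn}\phi$. By dominated convergence,
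\[
\int_0^\infty\nabla G(\tau,\tau P)\,d\tau=\frac1{16\pi^2}\int_{S^2}\theta\int_0^\infty(r^2\hat W^2)'\operatorname{sgn}\phi\;dr\,d\theta .
\]
If $\theta\cdot P\le1$, then $\phi>0$ for all $r>0$ and the inner integral vanishes. This proves \eqref{eq:friction} for $|P|\le1$. If $\theta\cdot P>1$, then $\phi$ changes from negative to positive at $r_\theta=\sqrt{(\theta\cdot P)^2-1}$, and the inner integral equals $-2r_\theta^2\hat W(r_\theta)^2$.

Let $p=|P|>1$ and $s=\theta\cdot P/p$. Then $p^2s\,ds=r_\theta\,dr_\theta$, and symmetry about the axis of $P$ gives
\[
\int_0^\infty\nabla G(\tau,\tau P)\,d\tau=-\frac Pp\,\frac1{4\pi p^2}\int_0^{\sqrt{p^2-1}}r^3\hat W(r)^2\,dr .
\]
Substituting $\hat W=r^{2n}\hat V$ and $r=y\sqrt{p^2-1}$, we obtain \eqref{eq:friction} with $\Lambda$ as in \eqref{eq:Lambda}.\qed

\section{Proof of Lemma \ref{lem:decay}}\label{sec:decay}

Both bounds are trivial for $\tau\le1$, so let $\tau\ge1$. Put $\kappa=\max\{q^{1/2},\tau^{-1/3}\}$. If $\kappa>1$, then \eqref{eq:cone} follows from \eqref{eq:unif}, so in proving \eqref{eq:cone} we may assume that $\kappa\le1$. We shall use the formulas
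\begin{equation}\label{eq:omega}
\omega'(r)=\sqrt{1+r^2}+\frac{r^2}{\sqrt{1+r^2}},\qquad\omega''(r)=\frac{r(3+2r^2)}{(1+r^2)^{3/2}}\ge\frac r{\jb r}.
\end{equation}

\subsection{Reduction to one dimension}

For a Schwartz function $g$ on $\R$ and $v\in\R$, let
\[
I(g,v)=\int_0^\infty e^{i\tau(\omega(r)-vr)}\,r^{\nu+\frac12}g(r)\,dr .
\]
We claim that, uniformly for $g$ in a bounded subset of the Schwartz space,
\begin{align}
|I(g,v)|&\lesssim\tau^{-\frac12}&&\text{for all }v,\label{eq:I1}\\
|I(g,v)|&\lesssim\tau^{-\frac12}\kappa^\nu&&\text{if }v\le1+\kappa^2\text{ and }\tau^{-\frac13}\le\kappa\le1.\label{eq:I2}
\end{align}

To see that this implies the lemma, write $a=r^\mu h$ and let $\gamma$ be a multi-index of length $j$. In polar coordinates with axis $-x$,
\[
\partial^\gamma U_a(\tau,x)=\int_{-1}^1Q(s)\int_0^\infty e^{i(\tau\omega(r)-rs|x|)}\,r^{\nu+\frac32}h(r)\,dr\,ds .
\]
Here $s$ is the cosine of the polar angle, and $Q(s)$ is the integral of $(2\pi)^{-3}(i\theta)^\gamma$ over the azimuth. Odd powers of $\sqrt{1-s^2}$ integrate to zero. Thus $Q$ is a polynomial of degree at most $j$, with coefficients bounded uniformly in $x$.

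If $|x|\ge\tau/2$, we integrate by parts in $s$, which produces a factor $(r|x|)^{-1}$. If $|x|<\tau/2$, we integrate by parts in $r$, using $\omega'-v\ge\frac12$ for $v=s|x|/\tau$; there are no boundary terms. In both cases we obtain
\[
|\partial^\gamma U_a(\tau,x)|\lesssim\tau^{-1}\sup_{|v|\le|x|/\tau}|I(g_v,v)| .
\]
In the first case $g_v=h$. In the second case $g_v=(\nu+\frac32+r\partial_r)\frac{h}{\omega'-v}$, and these functions form a bounded subset of the Schwartz space for $|v|\le\frac12$. So \eqref{eq:I1} implies \eqref{eq:unif}, and \eqref{eq:I2} implies \eqref{eq:cone}.

\subsection{Proof of \eqref{eq:I1} and \eqref{eq:I2}}

We use van der Corput's lemma in the following form \cite[Chapter VIII, Section 1.2]{St}. If $\Phi$ is real and smooth with $\Phi''\ge\delta>0$ on an interval $J$, and $f\in C_c^\infty(J)$, then
\[
\Big|\int_Je^{i\tau\Phi}f\,dr\Big|\le C(\tau\delta)^{-\frac12}\|f'\|_1,
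\]
with an absolute constant $C$.

Choose $\psi\in C_c^\infty(\frac12,2)$ with $\sum_L\psi(r/L)=1$ for $r>0$, where $L$ runs over $2^{\mathbb Z}$. Split $I=\sum_LI_L$ accordingly. The amplitude $f_L=r^{\nu+1/2}g(r)\psi(r/L)$ of $I_L$ satisfies
\begin{equation}\label{eq:fL}
|f_L^{(l)}|\lesssim L^{\nu+\frac12-l}\jb L^{-N}\qquad\text{for each }l,N\ge0 .
\end{equation}
By \eqref{eq:omega}, van der Corput's lemma applies with $\delta\asymp L/\jb L$ and gives
\[
|I_L|\lesssim\tau^{-\frac12}L^\nu\jb L^{-\nu-1}.
\]
Since $\nu>0$, summing over all $L$ proves \eqref{eq:I1}. Summing over $L<4\kappa$ gives $O(\tau^{-1/2}\kappa^\nu)$, as required in \eqref{eq:I2}.

Now let $L\ge4\kappa$, under the hypotheses of \eqref{eq:I2}, and put $z(r)=r^2/\sqrt{1+r^2}$. On the support of $f_L$ we have $r\ge2\kappa$, so $z(r)\ge z(2\kappa)\ge\frac32\kappa^2$. By \eqref{eq:omega},
\[
\omega'-v\ge z-\kappa^2\ge\tfrac13z,\qquad|\partial_r^l\omega'|\lesssim r^{-l}z\quad(l\ge1).
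\]
Consequently $|\partial_r^l(\omega'-v)^{-1}|\lesssim\jb L\,L^{-2-l}$ for all $l\ge0$ on this support. Each integration by parts in $r$ therefore gains a factor $\jb L(\tau L^3)^{-1}$, and the powers of $\jb L$ are absorbed by \eqref{eq:fL}. After $N$ steps,
\[
|I_L|\lesssim L^{\nu+\frac32}(\tau L^3)^{-N}.
\]
Take an integer $N$ with $3N>\nu+\frac32$. Since $\tau\kappa^3\ge1$,
\[
\sum_{L\ge4\kappa}|I_L|\lesssim\kappa^{\nu+\frac32}(\tau\kappa^3)^{-N}\le\kappa^{\nu+\frac32}(\tau\kappa^3)^{-\frac12}=\tau^{-\frac12}\kappa^\nu .
\]
This proves \eqref{eq:I2}, and with it Lemma \ref{lem:decay} and Theorem \ref{thm}.\qed

\end{document}
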